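# A Hoffman–Rossi Theorem for Inclusions of von Neumann Algebras, with an Extension to C\*-Algebras

Claude

*Autonomous unpublished manuscript*

*Abstract.* Let $N\subset M$ be von Neumann algebras with a faithful normal conditional expectation, and let $A$ be a $\sigma$-weakly closed algebra between them. Then every $\sigma$-weakly continuous homomorphism $A\to N$ fixing $N$ is the restriction of a normal conditional expectation of $M$ onto $N$. This settles the noncommutative Hoffman–Rossi problem, with no condition on the type of $N$ and no modular invariance of $A$. We determine exactly which inclusions have this extension property, give a version for C\*-algebras, and show that the continuity of the homomorphism cannot be dropped.

## 1. Introduction.

Much of the theory of function algebras rests on representing a character by a positive measure. Hoffman and Rossi [HR] proved that a weak\* continuous character of a weak\* closed subalgebra of $L^\infty(m)$ has a representing measure which is absolutely continuous with respect to $m$.

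In the noncommutative theory, which starts with Arveson [A], the scalars are replaced by a von Neumann algebra and the measure by a conditional expectation. One considers unital inclusions
$$N\subset A\subset M, \tag{1.1}$$
where $N$ and $M$ are von Neumann algebras and $A$ is a $\sigma$-weakly closed algebra, in general not self-adjoint. An *$N$-character* of $A$ is a linear map
$$\Phi:A\to N,\qquad \Phi(ab)=\Phi(a)\Phi(b),\qquad \Phi|_N=\mathrm{id}. \tag{1.2}$$
The noncommutative Hoffman–Rossi problem [BFZ][BL1][BL2] asks whether a $\sigma$-weakly continuous $N$-character extends to a normal conditional expectation of $M$ onto $N$. The case $A=N$ shows that such expectations must exist to begin with. The extension theorems of Arveson and Wittstock [W] do not answer the question: they need an injective range, and they do not produce normal maps.

Blecher, Flores and Zimmer solved the problem for atomic $N$ [BFZ, Theorem 2.4]. Blecher and Labuschagne solved it when $N$ lies in the centralizer of a faithful normal weight on $M$ which is semifinite on $N$ [BL2, Theorem 7.1]. In both cases $N$ is semifinite. Beyond this, the best result known to us is [BL2, Theorem 7.2]. It treats $\sigma$-finite $M$ under further hypotheses, and gives a conditional expectation which may fail to be normal.

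We prove that *the normal extension exists whenever $N\subset M$ has a faithful normal conditional expectation*, or only a separating family of normal ones. The latter condition is also necessary if all characters are to extend (Theorem 3.7). For an arbitrary inclusion we decide which individual characters extend (Theorem 3.5). The characters are not assumed to be contractive; their complete contractivity is part of the conclusion.

The idea of the proof comes from the Galois correspondence of Izumi, Longo and Popa [ILP, Theorem 3.9]. To study an intermediate subfactor without assuming its modular invariance, they multiply one of its elements by elements of $N$ until a chosen Fourier coefficient equals $1$. They then average over unitaries of $N$. The average stays in the subfactor, has the same coefficient, and is an intertwiner. We run this argument with an arbitrary normal $N$-bimodule map into $N$ in place of the Fourier coefficient, and find that such a map is controlled by its values on the relative commutant. Their simple injective subfactor is replaced by Marrakchi's averaging theorem [M], which Isono [I] has extended and applied to Galois correspondences. For related averaging in bimodules of crossed products see [CS].

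The main step is thus linear. It is a Hahn–Banach theorem for normal bimodule maps whose range need not be injective (Theorem 3.3). Multiplicativity enters only afterwards, in a bimodule form of the classical Hilbert space argument which turns a complex representing measure into a positive one [G, Chapter II].

The last section deals with characters which are not $\sigma$-weakly continuous. Such a character extends to a conditional expectation as soon as it extends to a bounded bimodule map. This is automatic for finite index, but it can fail for an inclusion of II$_1$ factors.

## 2. Preliminaries.

We fix a unital inclusion $N\subset M$ of von Neumann algebras, with no countability assumption, and set
$$C=N'\cap M,\qquad Z=N'\cap N.$$
A linear map is called normal if it is $\sigma$-weakly continuous. The unit ball of a space $X$ is $(X)_1$, and $s(\cdot)$ denotes a support projection. For comparison of projections and polar decomposition of functionals we refer to [T].

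*2-1. Bimodule maps.* By a *bimodule* we mean a $\sigma$-weakly closed subspace $X\subset M$ with $NXN\subset X$. Let $\mathcal B(X,N)$ be the Banach space of normal $N$-bimodule maps $X\to N$. Such a map sends $X\cap C$ into $Z$. Likewise $\mathcal B(C,Z)$ is the space of normal $Z$-module maps $C\to Z$.

Let $\mathcal B_+$ be the set of positive maps in $\mathcal B(M,N)$. These are completely positive, because
$$\sum_{i,j} n_i^*F(x_i^*x_j)n_j=F\Big(\big(\sum_i x_in_i\big)^*\big(\sum_j x_jn_j\big)\Big).$$
The unital elements of $\mathcal B_+$ are the normal conditional expectations.

Suppose that $\{s_j\}$ are mutually orthogonal projections of $Z$ and that $T_j=s_jT_j\in\mathcal B(X,N)$ are uniformly bounded. Then the pointwise sum $\sum T_j$ lies in $\mathcal B(X,N)$ and has norm $\sup\|T_j\|$. We call this *patching*.

The first lemma normalizes a coefficient, as in the proof of [ILP, Theorem 3.9], but for any type of $N$.

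**Lemma 2.1.** *Let $T\in\mathcal B(X,N)$ and $0<t<\|T\|$. There are $y\in(X)_1$ and a non-zero projection $s\in Z$ with $T(y)=ts$.*

*Proof.* Take $x\in(X)_1$ with $\|T(x)\|>t$, and write $T(x)=v|T(x)|$. Let $p\ne0$ be the spectral projection of $|T(x)|$ for $[t,\infty)$. Let $b\in pNp$ be $t$ times the inverse of $|T(x)|p$, so that $\|b\|\le1$. Then $x_1=bv^*xp\in(X)_1$ satisfies $T(x_1)=tp$.

Let $s$ be the central support of $p$ in $N$. By comparison theory there are partial isometries $v_i\in N$ with $v_i^*v_i\le p$ and $\sum v_iv_i^*=s$. The sum $y=\sum v_ix_1v_i^*$ is block diagonal, so it converges strongly to an element of $(X)_1$. By normality $T(y)=t\sum v_iv_i^*=ts$. Q.E.D.

We also need a polar decomposition (compare [BP]).

**Lemma 2.2.** *For $T\in\mathcal B(M,N)$ there is $y\in(M)_1$ such that $F=T(y\,\cdot)$ belongs to $\mathcal B_+$ and $T=F(y^*\,\cdot)$.*

*Proof.* The set $\mathcal H=T((M)_1)\cap Z_+$ is $\sigma$-weakly compact. It is closed under finite maxima, since
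$$T\big(sy_1s+(1-s)y_2(1-s)\big)=sT(y_1)+(1-s)T(y_2)$$
for a projection $s\in Z$. Hence it has a largest element $h=T(y)$, with $y\in(M)_1$.

Let $s\in Z$ be a projection and $0<t<\|sT\|$. Lemma 2.1, applied to $sT$, gives a non-zero projection $s'\le s$ in $Z$ with $ts'\in\mathcal H$. Thus $ts'\le h$, and we obtain $\|sT\|\le\|sh\|$. Letting $s$ run over the spectral projections of $h$ for a fine partition of its spectrum, we get
$$\operatorname{Re}T(x)\le h,\qquad x\in(M)_1.$$

Let $\varphi$ be a normal state of $N$ and $\omega=\varphi\circ T$. The last inequality shows $\omega(y)=\|\omega\|$. Write $\omega=\psi(v^*\,\cdot)$, where $\psi\ge0$, $\|\psi\|=\|\omega\|$, and $v$ is a partial isometry with $v^*v=p=s(\psi)$. Then
$$\psi\big((y-v)^*(y-v)\big)\le 2\psi(1)-2\operatorname{Re}\omega(y)=0,$$
so $yp=v$. Since $y$ is a contraction, also $v^*y=py^*y=p$. Therefore
$$\omega(yx)=\psi(x),\qquad \omega(yy^*x)=\psi(py^*x)=\omega(x),\qquad x\in M.$$
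As $\varphi$ is arbitrary, $F=T(y\,\cdot)$ is positive and $T=F(y^*\,\cdot)$. Finally $F$ is a right $N$-module map and preserves adjoints, so it is a bimodule map. Q.E.D.

*2-2. Supports and averaging.* Each $F\in\mathcal B_+$ has a support $s(F)$, the smallest projection $q$ with $F(1-q)=0$. It lies in $C$, because $F\circ \mathrm{Ad}\,u=\mathrm{Ad}\,u\circ F$ for every unitary $u\in N$. The supports form an increasing net, since $s(F+F')=s(F)\vee s(F')$. We set
$$z=\bigvee_{F\in\mathcal B_+}s(F)\in C.$$
This is the counterpart of the projection in [ILP, Lemma 2.5].

**Definition 2.3.** *The inclusion $N\subset M$ has enough expectations if $z=1$.*

This holds if there is a separating family of normal conditional expectations, in particular if there is a faithful one.

**Lemma 2.4.** *For any inclusion the following hold.*

(i) *$T(x)=T(zxz)$ for all $T\in\mathcal B(M,N)$ and $x\in M$.*

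(ii) *$Nz\subset zMz$ has enough expectations.*

(iii) *If $F\in\mathcal B_+$ and $q=s(F)$, then $Nq\subset qMq$ has a faithful normal conditional expectation.*

*Proof.* (i): Lemma 2.2 gives $T(x)=F(y^*x)=F(y^*xz)=T(xz)$. Applying this to the map $x\mapsto T(x^*)^*$ gives $T(x)=T(zx)$.

(ii): Let $F\in\mathcal B_+$ and let $q\ge s(F)$ be a projection of $C$. The map $F_q(x)=F(x)q$ is a positive normal $Nq$-bimodule map $qMq\to Nq$. If $x\ge0$ and $F_q(x)=0$, then $F(x)F(1)=F(F(x)q)=0$. Since $0\le F(x)\le\|x\|F(1)$, this forces $F(x)=0$. So $F_q$ has support $s(F)$. Now take $q=z$.

(iii): Split the support $s$ of $F(1)\in Z$ into orthogonal projections $e_n\in Z$ on which $F(1)$ is invertible. Patching the maps $(F(1)e_n)^{-1}e_nF$ gives $E\in\mathcal B_+$ with $E(1)=s$ and $s(E)=q\le s$. The map $E_q$ from the proof of (ii) is then faithful and unital. Q.E.D.

If $M$ is $\sigma$-finite and $z=1$, countably many supports have supremum $1$, and a weighted sum of the corresponding maps is faithful. So by (iii), for $\sigma$-finite $M$, having enough expectations means having a faithful normal one.

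For $x\in M$, let $K(x)$ be the $\sigma$-weakly closed convex hull of $\{uxu^*;\ u\in U(N)\}$, where $U(N)$ is the unitary group. The one deep result that we quote is the following.

**Theorem 2.5** (Marrakchi [M, Main Theorem]). *If an inclusion of von Neumann algebras $N\subset M$ has a faithful normal conditional expectation, then $K(x)\cap N'\neq\emptyset$ for every $x\in M$.*

**Corollary 2.6.** *The same conclusion holds if $N\subset M$ has enough expectations.*

*Proof.* For $q=s(F)$ with $F\in\mathcal B_+$, put $K_q=\{w\in K(x);\ qwq\in C\}$. Every unitary of $Nq$ has the form $uq$ with $u\in U(N)$. So the compact convex set $qK(x)q$ contains the orbit of $qxq$ under $U(Nq)$. By Lemma 2.4 (iii) and Theorem 2.5 it meets $(Nq)'\cap qMq=qCq$.

Thus the $K_q$ form a decreasing net of non-empty compact sets. If $w$ lies in all of them, then $w=\lim qwq\in C$. Q.E.D.

*2-3. Disintegration over the center.* Let $\omega\in C_*$, with polar decomposition $\omega=\psi(v^*\,\cdot)$, and put $\nu_\omega=\psi|_Z$. Since $Z$ is central in $C$,
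$$\nu_\omega(1)=\|\omega\|,\qquad |\omega(ac)|\le\|c\|\,\nu_\omega(|a|),\qquad a\in Z,\ c\in C. \tag{2.1}$$

**Lemma 2.7.** *Let $\mu$ be a normal state of $Z$, $\omega\in C_*$ and $t>0$. There are a projection $e\le s(\mu)$ in $Z$ and a map $\theta=e\theta\in\mathcal B(C,Z)$ such that*
$$\|\theta\|\le t,\qquad \mu(1-e)\le\|\omega\|/t,\qquad \mu\circ\theta=\omega(e\,\cdot).$$
*Moreover, if $Y\subset C$ is a $Z$-submodule and $\omega|_Y=\mu\circ\theta_0$ for a $Z$-module map $\theta_0:Y\to Z$, then $\theta|_Y=e\theta_0$.*

*Proof.* By Hahn decomposition choose $e\le s(\mu)$ with $\nu_\omega\le t\mu$ on $Ze$ and $\nu_\omega\ge t\mu$ on $Z(s(\mu)-e)$. Then $t\mu(1-e)\le\|\omega\|$.

For $c\in C$ and $a\in Ze$, (2.1) gives $|\omega(ac)|\le t\|c\|\mu(|a|)$. By the duality between $L^1$ and $L^\infty$ there is a unique $\theta(c)\in Ze$ with
$$\omega(ac)=\mu(a\theta(c)),\qquad a\in Ze,$$
and $\|\theta(c)\|\le t\|c\|$. Uniqueness shows that $\theta$ is a $Z$-module map, and it also gives the last assertion. The functionals $\mu(a\,\cdot)$ are norm dense in $(Ze)_*$, so $\theta$ is normal. Q.E.D.

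## 3. Representing Expectations.

We first assume that there are enough expectations, and reduce the study of normal bimodule maps to the relative commutant. The next proposition is where the argument of [ILP] is used.

**Proposition 3.1.** *Assume that $N\subset M$ has enough expectations. For every bimodule $X$ and every $T\in\mathcal B(X,N)$,*
$$\|T\|=\|T|_{X\cap C}\|.$$
*In particular $T=0$ if $T$ vanishes on $X\cap C$.*

*Proof.* Let $0<t<\|T\|$, and take $y\in(X)_1$ with $T(y)=ts$ as in Lemma 2.1. Since $s$ is central, $T(uyu^*)=ts$ for all $u\in U(N)$. As $X$ is $\sigma$-weakly closed and $T$ is normal, $K(y)\subset(X)_1$ and $T$ is constant on $K(y)$. Corollary 2.6 provides $w\in K(y)\cap C$, and $\|T(w)\|=t$. Q.E.D.

For faithful conditional expectations the following correspondence goes back to Combes and Delaroche [CD].

**Proposition 3.2.** *Assume that $N\subset M$ has enough expectations. Then restriction to $C$ is an isometry of $\mathcal B(M,N)$ onto $\mathcal B(C,Z)$.*

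*Proof.* It is isometric by Proposition 3.1. Let $\theta\in\mathcal B(C,Z)$. By Zorn's lemma and patching, it suffices to find, under any non-zero projection $s_0\in Z$, a non-zero projection $s\in Z$ such that $s\theta$ extends.

Take a normal state $\mu$ of $Z$ with $s(\mu)\le s_0$. The functionals $\mu\circ T|_C$, for $T\in\mathcal B(M,N)$, form a subspace of the predual of $Cs(\mu)$. Suppose they all vanish at $c\in Cs(\mu)$. Taking $T=F(c^*\,\cdot)$ with $F\in\mathcal B_+$, we get $F(c^*c)=0$, that is $c\,s(F)=0$. Since $z=1$, we have $c=0$. So this subspace is norm dense.

Choose $T_n\in\mathcal B(M,N)$ with $\|\mu\circ(\theta-T_n|_C)\|\le4^{-n}$. Apply Lemma 2.7 with $t=2^{-n}$, $Y=C$ and $\theta_0=\theta-T_n|_C$. It gives projections $e_n\le s(\mu)$ in $Z$ with
$$\mu(1-e_n)\le2^{-n},\qquad \|e_n(\theta-T_n|_C)\|\le2^{-n}.$$
The projection $s=\bigwedge_{n\ge2}e_n$ satisfies $\mu(s)\ge1/2$. By Proposition 3.1, $\{sT_n\}$ is a Cauchy sequence in $\mathcal B(M,N)$, and its limit extends $s\theta$. Q.E.D.

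We can now prove the Hahn–Banach theorem on which the rest depends.

**Theorem 3.3.** *Assume that $N\subset M$ has enough expectations, and let $X\subset M$ be a bimodule.*

(i) *For $T\in\mathcal B(X,N)$ and $\varepsilon>0$ there is $S\in\mathcal B(M,N)$ with $S|_X=T$ and $\|S\|\le(1+\varepsilon)\|T\|$.*

(ii) *For $c\in C\setminus X$ there is $S\in\mathcal B(M,N)$ with $S(X)=0$ and $S(c)\ne0$.*

*Proof.* Put $Y=X\cap C$. This is a $\sigma$-weakly closed $Z$-submodule of $C$.

(i): We may assume $\|T\|=1$. Let $s_0\in Z$ be a non-zero projection and $\mu$ a normal state of $Z$ with $s(\mu)\le s_0$. The predual of $Y$ is a quotient of $C_*$, so $\mu\circ T|_Y$ has an extension $\omega\in C_*$ with $\|\omega\|<1+\varepsilon$.

Apply Lemma 2.7 with $t=1+\varepsilon$. We get a projection $e\le s_0$, non-zero because $\mu(1-e)<1$, and $\theta=e\theta\in\mathcal B(C,Z)$ with $\|\theta\|\le1+\varepsilon$ and $\theta|_Y=eT|_Y$. By Proposition 3.2, $\theta$ extends to $S_e=eS_e\in\mathcal B(M,N)$ with the same norm. The map $S_e|_X-eT$ vanishes on $Y$, hence on $X$ by Proposition 3.1.

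A maximal orthogonal family of such projections $e$ has sum $1$. Patching the maps $S_e$ gives $S$.

(ii): Choose $\omega\in C_*$ with $\omega(Y)=0$ and $\omega(c)\ne0$. Put $\mu=\nu_\omega/\|\omega\|$ and apply Lemma 2.7 with $\theta_0=0$. Then $\theta(Y)=0$, and by (2.1)
$$|\omega(c)-\mu(\theta(c))|=|\omega((1-e)c)|\le\|c\|\,\|\omega\|^2/t.$$
So $\theta(c)\ne0$ if $t$ is large. The extension $S$ of $\theta$ given by Proposition 3.2 vanishes on $X$ by Proposition 3.1. Q.E.D.

*Remark 3.4.* One cannot take $\varepsilon=0$, even for $N=\mathbf C$. Let $M=\ell^\infty$, $g=(1-1/n)_{n\ge1}$, $X=\mathbf Cg$ and $T(g)=1$. Then $\|T\|=1$, but no normal functional of norm one takes the value $1$ at $g$.

We now return to an arbitrary inclusion. The kernel $J$ of an $N$-character $\Phi:A\to N$ satisfies
$$NJN\subset J,\qquad JJ\subset J, \tag{3.1}$$
and $A=N+J$. A conditional expectation onto $N$ therefore extends $\Phi$ exactly when it annihilates $J$.

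**Theorem 3.5.** *Let $N\subset M$ be any inclusion and $J\subset M$ a linear subspace satisfying (3.1). The following are equivalent.*

(i) *There is a normal conditional expectation $\Psi:M\to N$ with $\Psi(J)=0$.*

(ii) *There is $T\in\mathcal B(M,N)$ with $T(1)=1$ and $T(J)=0$.*

(iii) *There is no non-zero projection $s\in Z$ such that $sz$ lies in the $\sigma$-weak closure of $zJz$.*

Positivity is supplied by a lemma, which is the only place where the condition $JJ\subset J$ is used.

**Lemma 3.6.** *Let $J$ satisfy (3.1), and let $T\in\mathcal B(M,N)$ vanish on $J$. Then there is $G\in\mathcal B_+$ with $G(J)=0$ and $T(1)^*T(1)\le\|T\|\,G(1)$.*

*Proof.* Write $T=F(y^*\,\cdot)$ as in Lemma 2.2, so that $\|F\|\le\|T\|$. Represent $N$ faithfully and normally on a Hilbert space $H$, with commutant $N'$. Let $\mathcal K$ be the Hilbert space obtained from the algebraic tensor product $M\otimes H$ with the form
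$$\langle x\otimes\xi\,|\,x'\otimes\xi'\rangle=\langle F(x'^*x)\xi\,|\,\xi'\rangle.$$
Left multiplication on the first factor gives a normal representation $\pi$ of $M$. The action on the second factor gives a representation $\pi'$ of $N'$ commuting with $\pi$. Put $V\xi=1\otimes\xi$ and $W=\pi(y)V$. Since $F$ is a bimodule map with values in $N$,
$$\pi(n)V=Vn,\qquad \pi'(b)V=Vb,\qquad n\in N,\ b\in N'. \tag{3.2}$$
Moreover $T(x)=W^*\pi(x)V$ and $\|W\|^2\le\|T\|$.

Let $P$ be the projection onto the closed span $\mathcal K_0$ of $\pi(J)VH$. By (3.1) and (3.2), $\mathcal K_0$ is invariant under $\pi(J)$, $\pi(N)$ and $\pi'(N')$. So $P$ commutes with the last two algebras, and $U=(1-P)V$ also satisfies (3.2). It follows that
$$G(x)=U^*\pi(x)U$$
commutes with $N'$, and that $G\in\mathcal B_+$.

For $a\in J$ the operator $\pi(a)U=\pi(a)V-\pi(a)PV$ has its range in $\mathcal K_0$, on which $U^*$ vanishes. Hence $G(J)=0$. Finally $T(J)=0$ means $W^*P=0$. Thus $W^*U=W^*V=T(1)$, and
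$$T(1)^*T(1)=U^*WW^*U\le\|T\|\,G(1).$$
Q.E.D.

*Proof of Theorem 3.5.* (i) $\Rightarrow$ (ii) is clear.

(ii) $\Rightarrow$ (iii): By Lemma 2.4 (i), $T$ vanishes on the closure of $zJz$, whereas $T(sz)=T(s)=s$.

(iii) $\Rightarrow$ (i): Condition (iii) implies $sz\ne0$ for every non-zero projection $s\in Z$. So we may identify $N$ with $Nz$. The $\sigma$-weak closure $X$ of $zJz$ is a bimodule for the inclusion $Nz\subset zMz$, which has enough expectations by Lemma 2.4 (ii).

Let $s_0\in Z$ be a non-zero projection. Since $s_0z\notin X$, Theorem 3.3 (ii) gives $S\in\mathcal B(zMz,Nz)$ with $S(X)=0$ and $S(s_0z)\ne0$. Then $T(x)=s_0S(zxz)$ defines an element of $\mathcal B(M,N)$ with $T(J)=0$ and $T(1)=s_0T(1)\ne0$. Lemma 3.6 gives $G\in\mathcal B_+$ with $G(J)=0$ and $s_0G(1)\ne0$.

Choose a non-zero projection $s\le s_0$ in $Z$ on which $G(1)$ is invertible. The map $G_s=(sG(1))^{-1}sG$ lies in $\mathcal B_+$, annihilates $J$, and has $G_s(1)=s$. In particular its norm is one. A maximal orthogonal family of such projections $s$ has sum $1$, and patching the maps $G_s$ gives $\Psi$. Q.E.D.

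The solution of the Hoffman–Rossi problem follows, together with its converse.

**Theorem 3.7.** *For a unital inclusion $N\subset M$ of von Neumann algebras the following are equivalent.*

(i) *$N\subset M$ has enough expectations.*

(ii) *For every bimodule $X\subset M$, each element of $\mathcal B(X,N)$ extends to an element of $\mathcal B(M,N)$.*

(iii) *For every $\sigma$-weakly closed algebra $A$ with $N\subset A\subset M$, each normal $N$-character of $A$ extends to a normal conditional expectation of $M$ onto $N$.*

*In particular, (iii) holds whenever there is a faithful normal conditional expectation of $M$ onto $N$.*

*Proof.* (i) $\Rightarrow$ (ii) is Theorem 3.3 (i).

(ii) $\Rightarrow$ (iii): A normal $N$-character $\Phi$ belongs to $\mathcal B(A,N)$. Its extension satisfies condition (ii) of Theorem 3.5 for $J=\ker\Phi$.

(iii) $\Rightarrow$ (i): Let $s$ be the smallest projection of $Z$ with $s\ge1-z$. Put
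$$q=(1-z)+(1-s)=1-sz\in C.$$
A projection $r\in Z$ with $rq=0$ satisfies both $r\le s$ and $1-r\ge s$, so $r=0$. Hence $n\mapsto nq$ is an isomorphism of $N$ onto $Nq$. The formula
$$\Phi\big(nq+n'(1-q)\big)=n,\qquad n,n'\in N,$$
therefore defines a normal $N$-character of the von Neumann algebra $Nq+N(1-q)$. If $\Psi$ is a normal conditional expectation extending it, Lemma 2.4 (i) gives
$$s=\Psi(s)=\Psi(sz)=\Phi(1-q)=0.$$
Thus $z=1$. Q.E.D.

The hypotheses on the character can be weakened, because only its kernel was used.

**Corollary 3.8.** *Assume that $N\subset M$ has enough expectations. Let $J$ be a $\sigma$-weakly closed subspace satisfying (3.1) and $J\cap N=\{0\}$. Then the algebra $N+J$ is $\sigma$-weakly closed, and its projection onto $N$ along $J$ is normal and completely contractive.*

*Proof.* Condition (iii) of Theorem 3.5 holds, so a normal conditional expectation $\Psi$ annihilates $J$. It restricts to the projection in question, and $N+J=\{x\in M;\ x-\Psi(x)\in J\}$. Q.E.D.

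We can also describe all the normal extensions.

**Corollary 3.9.** *Assume that $N\subset M$ has enough expectations, and let $A$ be as in (1.1).*

(i) *Two normal $N$-characters of $A$ have the same distance as their restrictions to $N'\cap A$.*

(ii) *Let $\Phi$ be a normal $N$-character of $A$. Restriction to $C$ is a bijection from the normal conditional expectations $M\to N$ extending $\Phi$ onto the normal conditional expectations $C\to Z$ extending $\Phi|_{N'\cap A}$.*

(iii) *If $N'\cap A=Z$, then $A$ has at most one normal $N$-character, and every normal conditional expectation $M\to N$ extends it.*

*Proof.* (i) and (iii) follow by applying Proposition 3.1 to the difference of the two maps concerned.

For (ii), let $\theta:C\to Z$ be a normal conditional expectation extending $\Phi|_{N'\cap A}$. By Proposition 3.2 it has a unique extension $\Psi\in\mathcal B(M,N)$. This map is unital and of norm one, hence positive. The map $\Psi|_A-\Phi$ vanishes on $A\cap C$, so it vanishes on $A$. Q.E.D.

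For a factor $N$, the normal representing expectations of $\Phi$ are thus parametrized by the normal representing states of a scalar character of $N'\cap A$.

## 4. C\*-algebra case.

Theorem 3.5 has no hypothesis on the inclusion, so it can be applied to second duals. Let $D\subset B$ be a unital inclusion of C\*-algebras and $A$ any algebra with $D\subset A\subset B$. A $D$-character of $A$ is defined as in (1.2). We regard $D^{**}$ as a von Neumann subalgebra of $B^{**}$. For $A=D$, the next result belongs to the circle of ideas of [BP].

**Theorem 4.1.** *For a $D$-character $\Phi$ of $A$ the following are equivalent.*

(i) *$\Phi$ extends to a unital completely positive map $B\to D^{**}$.*

(ii) *$\Phi$ extends to a bounded $D$-bimodule map $B\to D^{**}$.*

*If $D$ is a von Neumann algebra, they hold if and only if $\Phi$ extends to a conditional expectation of $B$ onto $D$.*

*Proof.* A map as in (i) has $D$ in its multiplicative domain, so it satisfies (ii).

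Conversely, a map as in (ii) extends to a normal map $T:B^{**}\to D^{**}$. Let $J$ be the $\sigma$-weak closure of $\ker\Phi$ in $B^{**}$. By separate continuity of the product, $T\in\mathcal B(B^{**},D^{**})$ and $J$ satisfies (3.1) with $N=D^{**}$. Since $T(1)=1$ and $T(J)=0$, Theorem 3.5 gives a normal conditional expectation $B^{**}\to D^{**}$ annihilating $J$. Its restriction to $B$ proves (i).

If $D$ is a von Neumann algebra, we compose with the canonical \*-homomorphism $D^{**}\to D$, which is the identity on $D$. Q.E.D.

**Corollary 4.2.** *Suppose there are a conditional expectation $E:B\to D$ and $\lambda>0$ with $E(x)\ge\lambda x$ for all $x\ge0$. Then every bounded $D$-character of $A$ satisfies the conditions of Theorem 4.1.*

*Proof.* The inequality passes to $E^{**}$, which is therefore a faithful normal conditional expectation. Identify $A^{**}$ with the $\sigma$-weak closure of $A$ in $B^{**}$, and let $J$ be as in the previous proof. The normal map $\Phi^{**}:A^{**}\to D^{**}$ vanishes on $J$ and is the identity on $D^{**}$. Hence $J\cap D^{**}=\{0\}$, and Theorem 3.5 applies with $z=1$. Q.E.D.

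Faithfulness of $E$ would not be enough here. The following example also shows that $\sigma$-weak continuity cannot be removed from Theorem 3.7, even if non-normal expectations are allowed in the conclusion.

**Example 4.3.** Let $\Gamma$ be the free group on two generators. Its boundary $\partial\Gamma$ carries no invariant probability measure. Let $\Omega=(\partial\Gamma)^\Gamma$, with the shift $(gx)_h=x_{g^{-1}h}$ and the product $m$ of copies of a fully supported probability measure on $\partial\Gamma$. The set
$$\Omega_0=\{(h^{-1}\xi)_{h\in\Gamma};\ \xi\in\partial\Gamma\}$$
is a closed invariant copy of $\partial\Gamma$ in $\Omega$. Consider the II$_1$ factors
$$N=L(\Gamma)\subset M=L^\infty(\Omega,m)\rtimes\Gamma,$$
with trace $\tau$ and canonical unitaries $u_g$. Let $I\subset C(\Omega)$ be the ideal of functions vanishing on $\Omega_0$. Let $A$ be the C\*-algebra generated by $N$ and $I$, and $J$ the closed ideal of $A$ generated by $I$. Then $A=N+J$.

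We claim that $1\notin J$. Fix $x_0\in\Omega_0$ and a decreasing basis of open neighborhoods $U_k$ of $x_0$. Let $\phi$ be a weak\* cluster point of the states $m(U_k)^{-1}\tau(1_{U_k}\,\cdot\,1_{U_k})$ of $M$. For $f\in I$ and $n\in N$ with Fourier coefficients $n_g$,
$$\frac{\|fn1_{U_k}\|_2^2}{m(U_k)}=\sum_{g\in\Gamma}|n_g|^2\,\frac1{m(U_k)}\int_{U_k}|f(gx)|^2\,dm(x).$$
The right-hand side tends to $\sum_g|n_g|^2|f(gx_0)|^2=0$ by dominated convergence. So $\phi(n^*f^*fn)=0$, and $\phi$ vanishes on $MIN$ by the Schwarz inequality. Every word in $N$ and $I$ containing a letter of $I$ lies in $MIN$. Hence $\phi(J)=0$, which proves the claim.

A II$_1$ factor is simple as a C\*-algebra, so $J\cap N=\{0\}$. The quotient map $\Phi:A\to A/J\cong N$ is thus an $N$-character, and even a \*-homomorphism. Suppose that a conditional expectation $\Psi:M\to N$ extended it. Then $\tau\circ\Psi$ would be invariant under each $\mathrm{Ad}\,u_g$ and would vanish on $I$. Its restriction to $C(\Omega)$ would be an invariant probability measure on $\Omega_0$, which is impossible. By Theorem 4.1, $\Phi$ does not even extend to a bounded $N$-bimodule map $M\to N$.
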